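# Spectral instability of the Coulomb-Dirac Hamiltonian with anomalous magnetic moment for molecules and extended nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a Dirac electron bound to a subcritical point nucleus are known to be stable under the addition of a small anomalous magnetic moment. We show that every molecule and every smooth nucleus becomes spectrally unstable under contraction, however small the charge and the anomaly $a\neq0$ may be. As the charge distribution shrinks to size $\ell$, a net number of $(\mathcal C+o(1))\,a^2/\ell^2$ eigenvalues pass through each point of the spectral gap and on into the lower continuum. The constant $\mathcal C>0$ is explicit; for point nuclei it measures the non-convexity of the equipotential surfaces. For linear molecules, among others, the mean number of eigenvalues in any subinterval of the gap tends to infinity.

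## 1 Introduction

Pauli [P] accounted for an anomalous magnetic moment by coupling the Dirac spinor directly to the field strength. In units with $\hbar=c=m=1$, his Hamiltonian for an electron with potential energy $-\Phi$ is
$$
H=\alpha\cdot p+\beta-\Phi+ia\,\beta\alpha\cdot\nabla\Phi,\qquad
\alpha=\begin{pmatrix}0&\sigma\\ \sigma&0\end{pmatrix},\quad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\tag{1}
$$
in $L^2(\mathbb R^3)^4$. Here $p=-i\nabla$, and $\sigma$ is the vector of Pauli matrices. The physical value of $a$ is $(g-2)/4\approx5.8\cdot10^{-4}$.

Two results support the view that the last term is a harmless regularisation of the Coulomb problem $\Phi=\nu/|x|$. Behncke [B1] proved that for $a\ne0$ and every $\nu>0$ the operator is essentially self-adjoint on $C_0^\infty(\mathbb R^3\setminus\{0\})^4$; see also [GST]. Kalf and Schmidt [KS], improving on [B2], showed that in each subcritical angular momentum channel the eigenvalues are stable as $a\to0$, provided $\nu$ avoids certain exceptional values. Schmidt [S] computed these values and found none below $1$. Levels dive into the lower continuum only for large charges, numerically from $Z\approx147$ on [A]. Recent work on level crossings [L, A] and on gravitating nuclei [KKLT] also concerns a single centre and uses separation of variables. For two centres there are numerical studies of related models, e.g. [RS].

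For $a=0$, the point nucleus is a reliable guide to all other charge distributions. The eigenvalues of subcritical homonuclear diatomic molecules are continuous in the united atom limit [BH]. The essential spectrum is $\mathbb R\setminus(-1,1)$ for every finite charge distribution with atoms of weight less than $1$ [ELS]. Ammari and Qiu [AQ] have recently shown that no non-negative distribution of total charge $\nu\le1$ has an eigenvalue in $(-1,\sqrt{1-\nu^2})$. One would expect a regularising term to improve on this picture. We prove that it destroys it.

Consider a non-zero charge distribution and its potential,
$$
\mu=\sum_{j=1}^M\nu_j\delta_{R_j}+\rho\,dy,\qquad \phi=\mu*|\cdot|^{-1},\qquad \nu=\mu(\mathbb R^3),
$$
with $M\ge0$, distinct points $R_j$, arbitrary $\nu_j>0$, and $0\le\rho\in C_0^\infty(\mathbb R^3)$. Contracting $\mu$ by the factor $\ell\in(0,1]$ gives the potential $\Phi_\ell(x)=\ell^{-1}\phi(x/\ell)$. Fix $a\neq0$, of either sign, and let $H_\ell$ be the operator (1) with $\Phi=\Phi_\ell$. It is essentially self-adjoint on test functions vanishing near the point nuclei, and its spectrum in $(-1,1)$ is discrete (Lemma 3.1). As $\ell\to0$, it converges on $C_0^\infty(\mathbb R^3\setminus\{0\})^4$, and hence in the strong resolvent sense, to Behncke's operator with charge $\nu$.

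Let $N(\ell,\lambda)$ be the net number of eigenvalues of $H_s$ which cross $\lambda\in(-1,1)$ downwards as $s$ decreases from $1$ to $\ell$. This is the spectral flow, whose definition is recalled in the Appendix. Eigenvalues are always counted with multiplicity.

At a point $y$ with $\nabla\phi(y)\ne0$, let $n=\nabla\phi/|\nabla\phi|$, and let $S_y$ be the circle of unit vectors orthogonal to $n$, with arc length $de$. Writing $\phi''$ for the Hessian and $b_-=\max\{-b,0\}$, we set
$$
b(y,e)=\phi''(e,e)+\phi''(n,n),\qquad
\omega(y)=\frac{|\nabla\phi(y)|}{4\pi^2}\int_{S_y}b_-(y,e)\,de,\qquad
\mathcal C(\mu)=\int_{\mathbb R^3}\omega ,
$$
with $\omega=0$ at critical points of $\phi$. We shall see that $\omega$ vanishes near the point nuclei and near infinity, so $\mathcal C(\mu)$ is finite.

**Theorem 1.1 (Weyl law for the diving levels)**

*Locally uniformly in $\lambda\in(-1,1)$,*
$$
\lim_{\ell\to0}\ell^2N(\ell,\lambda)=a^2\,\mathcal C(\mu).
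$$
*Moreover, $H_\ell$ has only $o(\ell^{-2})$ eigenvalues in $(-1,\lambda]$.*

The second statement says that, to leading order, the levels which have passed $\lambda$ have left the gap at $-1$.

**Theorem 1.2 (Spectral instability)**

*If $M\ne1$, then $\mathcal C(\mu)>0$. Consequently, for every $\lambda\in(-1,1)$ there is a sequence $\ell_k\to0$ such that $\lambda$ is an eigenvalue of each $H_{\ell_k}$.*

**Theorem 1.3 (Accumulation of eigenvalues in the united atom limit)**

*Let $\rho=0$ and $M\ge2$, and assume that the critical points of $\phi$ are non-degenerate. Then for every compact interval $I\subset(-1,1)$ of positive length,*
$$
\lim_{\ell\to0}\frac1\ell\int_\ell^{2\ell}\#\{\text{eigenvalues of }H_s\text{ in }I\}\,ds=\infty .
$$

The non-degeneracy holds for all linear molecules, in particular for diatomic ones. Their critical points lie on the axis, where $\phi''$ has eigenvalues $2c,-c,-c$ with $c=\sum\nu_j|y-R_j|^{-3}>0$.

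Thus the critical charge, below which no configuration has diving levels, drops from $1$ to $0$ as soon as $a\ne0$. The stability found in [KS, S] has no counterpart which is uniform in the nuclear positions, even for $\mathrm H_2^+$. A smooth density of arbitrarily small total charge can even close the gap altogether (see the Remark in Section 3). These are statements about the model: the relevant length $|a|\nu$ lies far below actual nuclear radii.

For $\rho=0$ the constant has a geometric meaning. Since $\phi$ is harmonic, $b(y,e)=|\nabla\phi|\,k(y,n\times e)$, where $k(y,\cdot)$ is the normal curvature of the equipotential surface through $y$, taken positive for spheres around a point charge. Hence
$$
\mathcal C(\mu)=\frac1{4\pi^2}\int_{\mathbb R^3}|\nabla\phi(y)|^2\int_{S_y}k_-(y,e)\,de\,dy .
$$
This vanishes for one centre, which is why the phenomenon does not show in the separated Coulomb equation.

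The proofs start from the observation that the off-diagonal blocks of (1) are $e^{\pm a\Phi}\,\sigma\cdot p\,e^{\mp a\Phi}$. After the substitution $x=\ell y$, these are the operators of a Carleman estimate with weight $\phi$ and large parameter $t=|a|/\ell$. The inequality $b>0$ is Hörmander's bracket condition [H1]. Where it holds, the Pauli term dominates the Coulomb attraction. Where $b<0$, there are about $t^2$ states with almost no kinetic energy, and an arbitrarily weak attraction pulls them through the gap.

We count these states in Section 2, by a phase-space version of Berman's rescaling proof of the holomorphic Morse inequalities [Be]. Weyl laws for small singular values of the weighted $\bar\partial$ operator on surfaces were obtained in [SV, HSV]. In Section 3 we identify the count with the spectral flow. For $a<0$ this is done by eliminating one half of the spinor, as in [DES]. For the physical sign $a>0$ that elimination fails, and we deform the mass term instead.

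It remains open whether the spectrum of a molecule becomes dense in the gap as $\ell\to0$.

## 2 The simplified operator

Rescaling $x=\ell y$ and discarding the diagonal of (1) leaves the operator
$$
B_t=e^{t\phi}\,\sigma\cdot p\,e^{-t\phi}=\sigma\cdot(p+it\nabla\phi),\qquad t=|a|/\ell,
$$
on $\mathbb C^2$-valued functions, together with its formal adjoint $B_t^\dagger$. We first treat the regions in which $\phi$ resembles the potential of a single point charge.

**Lemma 2.1 (A Carleman inequality for almost Coulombic weights)**

*There is $\eta\in(0,\frac12)$ with the following property. Let $U\subset\mathbb R^3\setminus\{0\}$ be open, $r=|x|$ and $c>0$. Let $\Psi\in C^\infty(U)$ satisfy $\Psi\ge1$ and*
$$
|\partial^\gamma(\Psi-c/r)|\le\eta\,c\,r^{-1-|\gamma|}\qquad(|\gamma|\le3).\tag{2}
$$
*Then $B=\sigma\cdot(p+i\nabla\Psi)$ satisfies, for $u\in C_0^\infty(U)^2$,*
$$
\int r^2|Bu|^2\ge\frac12\int\Psi|u|^2,\qquad
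\int r|Bu|^2\ge\frac14\int\frac{\Psi-1}{r}\,|u|^2.\tag{3}
$$

We defer the proof to the Appendix.

Condition (2) is invariant under dilations and under multiplication of $\Psi$ by positive constants, with $c$ changed accordingly. For small $\delta>0$, the function $\phi$ satisfies it in each of the disjoint *Coulomb zones*
$$
U_j=\{0<|y-R_j|<2\delta\}\quad(1\le j\le M),\qquad U_0=\{|y|>1/(2\delta)\},
$$
with centre $R_j$ and $c=\nu_j$, or with centre $0$ and $c=\nu$, respectively. For the potential $c/r$ one has $b=c/r^3$. After decreasing $\eta$ and $\delta$, we therefore have $\nabla\phi\ne0$ and $b>0$ in all Coulomb zones. We fix this $\delta$ and put
$$
\Omega=\{y:\ |y|<1/\delta,\ |y-R_j|>\delta\ (1\le j\le M)\}.
$$
Then $\mathcal C(\mu)=\int_\Omega\omega$.

Let $n(t,\Lambda)$ be the number of eigenvalues in $[0,\Lambda^2]$ of the operator associated with the form $\|B_tu\|^2$ on $H_0^1(\Omega)^2$.

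**Proposition 2.2 (The number of small singular values)**

*For every $\Lambda>0$, $\ \lim_{t\to\infty}t^{-2}\,n(t,\Lambda)=\mathcal C(\mu)$.*

*Proof.* We may modify $\phi$ away from $\overline\Omega$ so that $\phi\in C_0^\infty(\mathbb R^3)$. Put $h=1/t$ and $P=hB_t$. Let $E$ be the orthogonal projection in $L^2(\mathbb R^3)^2$ onto the span of the eigenfunctions in question, extended by zero. Then
$$
\|PEu\|\le\Lambda h\|u\|\quad(u\in L^2),\qquad
\|(1-E)u\|\le\frac{\|Pu\|}{\Lambda h}\quad(u\in H_0^1(\Omega)^2).\tag{4}
$$

a) *Localisation in phase space.* For $y,\xi\in\mathbb R^3$ define a unitary map $\mathcal U=\mathcal U_{y,\xi}$ by
$$
(\mathcal Uf)(y+\sqrt h\,z)=h^{-3/4}e^{i\xi\cdot z/\sqrt h}f(z).
$$
It transforms $P$ into
$$
\hat P=\mathcal U^*P\,\mathcal U=\sigma\cdot\big(\xi+\sqrt h\,p_z+i\nabla\phi(y+\sqrt h\,z)\big).
$$
Fix a real $g\in C_0^\infty(\mathbb R^3)$ with $\|g\|=1$, and set $\tilde u(y,\xi)=\int g\,\mathcal U_{y,\xi}^*u\,dz\in\mathbb C^2$. Plancherel's theorem in $\xi$, followed by integration in $y$, gives
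$$
(2\pi h)^{-3}\iint|\tilde u|^2\,dy\,d\xi=\|u\|^2 .
$$
Let $(u_k)$ be an orthonormal basis of the range of $E$, and $s_1,s_2$ one of $\mathbb C^2$. Then
$$
n(t,\Lambda)=(2\pi h)^{-3}\iint K_h,\qquad
K_h(y,\xi):=\sum_k|\tilde u_k|^2=\sum_{j=1}^2\|E\,\mathcal U_{y,\xi}(gs_j)\|^2\le2 .
$$

The smallest singular value $d(y,\xi)$ of the matrix $\sigma\cdot(\xi+i\nabla\phi(y))$ satisfies
$$
d^2=|\xi|^2+|\nabla\phi|^2-2|\xi\times\nabla\phi| .
$$
So $d$ is the distance from $\xi$ to the circle $|\nabla\phi(y)|S_y$, which degenerates to $\{0\}$ at critical points.

Integration by parts shows that $\widetilde{Pu}-\sigma\cdot(\xi+i\nabla\phi(y))\tilde u$ is given by the same integral as $\tilde u$, with $g$ replaced by
$$
i\sigma\cdot\big[\sqrt h\,\nabla g(z)+(\nabla\phi(y+\sqrt h\,z)-\nabla\phi(y))\,g(z)\big].
$$
This function is independent of $\xi$, uniformly $O(\sqrt h)$, and supported in $\operatorname{supp}g$. Plancherel's theorem and (4) thus give $(2\pi h)^{-3}\iint d^2|\tilde u_k|^2\le Ch$. Hence for each $L>0$
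$$
(1-CL^{-2})\,n(t,\Lambda)\le(2\pi h)^{-3}\iint_{d\le L\sqrt h}K_h\le n(t,\Lambda).\tag{5}
$$

b) *The model operator.* Fix $y\in\Omega$ with $F=|\nabla\phi(y)|>0$, and $\xi=Fe$ with $e\in S_y$. The vector $\zeta=F(e+in)$ satisfies $\zeta\cdot\zeta=0$, so the matrix $\sigma\cdot\zeta$ has a one-dimensional kernel, equal to its range. The components of $\xi+\sqrt h\,p_z+i\nabla\phi(y+\sqrt hz)$ commute, so $\hat P^2$ is a scalar operator. On Schwartz functions, Taylor's formula gives
$$
\hat P^2=2F\sqrt h\,Z+hZ_1+O(h^{3/2}),\qquad Z=(e+in)\cdot(p_z+i\phi''(y)z),\tag{6}
$$
where $Z_1$ is a differential operator with polynomial coefficients.

Choose orthonormal coordinates with $z_1=e\cdot z$ and $z_2=n\cdot z$, and write $\tau=z_1+iz_2$, $b=b(y,e)$. The polynomial $\frac12\phi''(z,z)-\frac b4|\tau|^2$ is harmonic in $(z_1,z_2)$, so it equals $\operatorname{Re}w$ for a polynomial $w(\tau,z_3)$. With $G=\exp(\frac12\phi''(z,z)-w)$ we obtain
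$$
Z=-2i\,G\,\partial_{\bar\tau}\,G^{-1},\qquad|G|^2=e^{b|\tau|^2/2}.
$$
Thus the kernel of $Z$ in $L^2(\mathbb R^3)$ is trivial if $b\ge0$. If $b<0$, it is the closed span of the functions $G\tau^j\chi(z_3)$ with $j\in\mathbb N_0$ and $\chi\in C_0^\infty(\mathbb R)$. Let $\Pi$ be the orthogonal projection onto this kernel.

For $b<0$ and fixed $z_3$, normalising the functions $G\tau^j$ in $L^2(\mathbb R^2)$ gives an orthonormal system $(\varphi_j)$ with $\sum_j|\varphi_j|^2=|b|/2\pi$. Plancherel's theorem in $\mathbb R^2$ therefore yields, for all values of $b$,
$$
\int_{\mathbb R^2}\big\|\Pi\big(e^{i(k_1z_1+k_2z_2)}g\big)\big\|^2\,dk=2\pi\,b_- .\tag{7}
$$

c) *Convergence to the model.* We claim that $\hat E=\mathcal U^*E\,\mathcal U$ converges strongly, as $h\to0$, to the projection onto $\mathcal K=\ker Z\otimes\ker(\sigma\cdot\zeta)$.

Let $f\in L^2$, and let $f_*$ be a weak limit point of $\hat Ef$. By (4), $\hat P\hat Ef=O(h)$ in $L^2$, and hence $h^{-1/2}\hat P^2\hat Ef\to0$ in the sense of distributions. These two facts give $(\sigma\cdot\zeta)f_*=0$ and $Zf_*=0$, so $f_*\in\mathcal K$. For $f\perp\mathcal K$ it follows that $\|\hat Ef\|^2=\langle f,\hat Ef\rangle\to0$.

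It remains to prove $\hat Ef\to f$ on a dense subset of $\mathcal K$ when $b<0$. Let $\mathcal P$ be the span of the functions $G\tau^j\bar\tau^l\chi(z_3)$. It is invariant under $Z_1$, and $Z$ maps it onto itself. Given $f_0\in\mathcal P\cap\ker Z$ and $s\in\mathbb C^2$, choose $f_1\in\mathcal P$ with $2FZf_1=-Z_1f_0$, and put
$$
f_h=\hat P\big[\chi_0(y+\sqrt h\,z)\,(f_0+\sqrt h\,f_1)\,s\big],
$$
where $\chi_0\in C_0^\infty(\Omega)$ equals $1$ near $y$. Then $\mathcal Uf_h\in C_0^\infty(\Omega)^2$ and $f_h\to f_0\,(\sigma\cdot\zeta)s$. By (6), $\|\hat Pf_h\|=O(h^{3/2})$. Now (4) gives $(1-\hat E)f_h\to0$, which proves the claim.

d) *Integration.* For $y$ as in b) and small $h$, parametrise $\{\xi:d\le L\sqrt h\}$ by
$$
\xi=Fe+\sqrt h\,(k_1e+k_2n),\qquad e\in S_y,\ |k|\le L,\qquad d\xi=h\,(F+\sqrt h\,k_1)\,dk\,de .
$$
We have $\mathcal U_{y,\xi}\,g=\mathcal U_{y,Fe}(e^{i(k_1z_1+k_2z_2)}g)$. So c) and bounded convergence show that
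$$
h^{-1}\int_{d\le L\sqrt h}K_h\,d\xi\ \longrightarrow\ F\int_{S_y}\int_{|k|\le L}\big\|\Pi\big(e^{i(k_1z_1+k_2z_2)}g\big)\big\|^2\,dk\,de .
$$
The left-hand side is bounded by $CL^2(F+L\sqrt h)$ for all $y$, so it tends to $0$ at critical points. It vanishes if $\operatorname{dist}(y,\Omega)>C\sqrt h$. As $\partial\Omega$ is a null set, we can integrate in $y$ by dominated convergence. We insert the result in (5) and let $L\to\infty$. By (7),
$$
h^2n(t,\Lambda)\to(2\pi)^{-3}\int_\Omega|\nabla\phi|\int_{S_y}2\pi\,b_-\,de\,dy=\mathcal C(\mu).\qquad\square
$$

**Proposition 2.3**

*If $M\ne1$, then $\mathcal C(\mu)>0$.*

*Proof.* Suppose that $\mathcal C(\mu)=0$. By continuity, $b\ge0$ wherever it is defined.

a) Let $M=0$. The mean of $b$ over $S_y$ is $\frac12(\Delta\phi+\phi''(n,n))$, so
$$
|\nabla\phi|\int_{S_y}b\,de=\pi\operatorname{div}(|\nabla\phi|\nabla\phi).
$$
The field $|\nabla\phi|\nabla\phi$ is $C^1$ and $O(|y|^{-4})$, and its divergence vanishes at critical points. The integral of the left-hand side is therefore zero. This contradicts $b>0$ in $U_0$.

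b) Let $M\ge2$, and set $\phi(R_j)=\infty$. For $e\in S_y$ we have
$$
\phi''(e,e)=\Delta\phi-b(y,n\times e)\le0 .
$$
So for a regular value $s>0$, each component of $\{\phi>s\}$ is a bounded smooth domain whose boundary has non-negative second fundamental form. Such a domain is convex ([H2], Section 2.1).

Let $s_*\in(0,\infty)$ be the supremum of those $s$ for which $R_1$ and $R_2$ lie in the same component of $\{\phi>s\}$. Take open balls around $R_1$ and $R_2$ on which $\phi>s_*$. By Sard's theorem, $s_*$ is a limit of smaller regular values, so $\phi\ge s_*$ on the convex hull of the two balls. By the definition of $s_*$, the minimum of $\phi$ on the segment $[R_1,R_2]$ is at most $s_*$. Thus the superharmonic function $\phi$ attains its minimum in this open convex hull without being constant there, which is impossible. $\square$

*Remark.* Let $M=0$ and let $\rho$ be radial, with charge $Q(r)$ inside radius $r$. Then $b=-(Q/r)'/r$. If $Q/r$ first increases and then decreases, one finds $\mathcal C(\mu)=\max(Q/r)^2$. This corresponds to one diving level, of multiplicity $2\kappa$, in each channel for which the coefficient $\kappa/r-tQ/r^2$ of the separated equation changes sign.

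## 3 The spectral flow of the original operator for $\ell\to0$

We write $\Phi=\Phi_\ell$ and
$$
B=\sigma\cdot(p+i|a|\nabla\Phi),\qquad
D_\ell=\alpha\cdot p-\Phi-i|a|\,\beta\alpha\cdot\nabla\Phi=\begin{pmatrix}-\Phi&B^\dagger\\B&-\Phi\end{pmatrix}.
$$
If $a<0$, then $H_\ell=D_\ell+\beta$. If $a>0$, exchanging the upper and lower components transforms $H_\ell$ into $D_\ell-\beta$. The two cases are joined by the mass terms
$$
\beta_\theta=\begin{pmatrix}\cos\theta&-i\sin\theta\\ i\sin\theta&-\cos\theta\end{pmatrix}\qquad(0\le\theta\le\pi),
$$
which satisfy $(\alpha\cdot p+\beta_\theta)^2=p^2+1$. By *test functions* we mean smooth functions with compact support in $\mathbb R^3\setminus\{\ell R_1,\dots,\ell R_M\}$.

Two estimates will be used repeatedly. Since $\mu\ge0$ has compact support,
$$
\Phi(x)\ge\frac{\nu}{|x|+C\ell}.\tag{8}
$$
Next, Lemma 2.1 applies to $\Psi=|a|\Phi$ in the part of a zone $\ell U_j$ where $\Phi>\max\{1,1/|a|\}$. There $r\Phi$ lies between positive constants. For test functions supported in such a set, (3) gives
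$$
\int\frac{|Bu|^2}{1+\Phi}\ge c\int(|a|\Phi-1)\,\Phi\,|u|^2,\tag{9}
$$
with $c>0$ independent of $\ell$.

**Lemma 3.1 (Self-adjointness and essential spectrum)**

*$D_\ell$ is essentially self-adjoint on test functions, and its graph norm dominates $\|\Phi^{1/2}\psi\|$. Let $W$ be a bounded real function which equals a constant $W_\infty\in(-1,1)$ outside a compact set. Then $D_\ell+\beta_\theta-W$ is a Fredholm operator.*

*Proof.* Near each point nucleus, $D_\ell$ differs by a bounded matrix from the one-centre operator, which is essentially self-adjoint [B1, GST]. Away from the nuclei it is a bounded perturbation of $\alpha\cdot p$. A partition of unity therefore shows that every element of the domain of the adjoint is a graph limit of test functions. Also, the graph norm dominates the $H^1$ norm away from the nuclei.

Let $\psi=(u,v)$ be a test function supported close to a nucleus, and $D_\ell\psi=(f_1,f_2)$. Since $Bu=f_2+\Phi v$ and $r\Phi$ is bounded, the first inequality in (3) bounds $\int\Phi|u|^2$ by the squared graph norm. The identity
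$$
\int\Phi|v|^2=\int\Phi|u|^2+\langle f_1,u\rangle-\langle v,f_2\rangle
$$
does the same for $v$. In particular, the domain is compactly embedded in $L^2_{\rm loc}$.

A singular Weyl sequence for $D_\ell+\beta_\theta-W$ at $0$ would therefore tend to zero locally, and could be cut off to have support in $|x|>R$, for any $R$. For large $R$ this contradicts $|\alpha\cdot p+\beta_\theta-W_\infty|\ge1-|W_\infty|$. $\square$

To compare different values of $\ell$ we use Hunziker's distortion method [Hu]. Fix a smooth vector field $X$ with $X(y)=R_j$ near $R_j$, and $X(y)=y$ whenever $|y-R_j|\ge\delta$ for all $j$. For small $|s|$, the map $F_s(x)=x+sX(x/\ell)$ is a diffeomorphism, and $V_s\psi=(\det F_s')^{1/2}\,\psi\circ F_s$ is unitary. Near $\ell R_j$, $F_s$ is the translation onto $(\ell+s)R_j$, so the singular terms cancel exactly in
$$
V_sD_{\ell+s}V_s^{-1}-D_\ell .\tag{10}
$$
Thus (10) is a first-order differential operator whose coefficients are bounded, depend smoothly on $s$ in the supremum norm, and vanish at $s=0$. Its first-order part is zero near the nuclei, so it is $D_\ell$-bounded. Hence the family $D_\ell+\beta_\theta$ is, locally in $(\ell,\theta)$, unitarily equivalent to a norm resolvent continuous family, and its spectral flow is defined.

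Call $W$ *admissible* if it is as in Lemma 3.1 and $1+\Phi+W\ge c\,(1+\Phi)$ for some $c>0$. Constants $\lambda\in(-1,1)$ are admissible. Eliminating the lower component from $(D_\ell+\beta-W)\psi=0$ leads to the form
$$
q_{\ell,W}[u]=\int\frac{|Bu|^2}{1+\Phi+W}+\int(1-\Phi-W)|u|^2 .
$$
Its domain $\mathcal Q_\ell\subset L^2$ is the completion of the test functions in the norm $(\|(1+\Phi)^{-1/2}Bu\|^2+\|u\|^2)^{1/2}$. Let $m(\ell,W)$ be the maximal dimension of a subspace on which $q_{\ell,W}$ is negative definite.

**Lemma 3.2 (Spectral flow as a Morse index)**

*The number $m(\ell,W)$ is finite, and the following holds.*

*a) If $\inf W>0$ and $sW$ is admissible for $s_0\le s\le s_1$, then*
$$
m(\ell,s_1W)-m(\ell,s_0W)=\sum_{s_0\le s<s_1}\dim\ker(D_\ell+\beta-sW).
$$

*b) The flow of $D_s+\beta$ through $\lambda$, as $s$ decreases from $1$ to $\ell$, is $m(\ell,\lambda)-m(1,\lambda)$.*

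*Proof.* The norm of $\mathcal Q_\ell$ dominates the $H^1$ norm away from the nuclei, and by (9) it dominates $\|\Phi u\|$. So $\int(\Phi+W-W_\infty)|u|^2$ is a compact form on $\mathcal Q_\ell$. Thus $q_{\ell,W}$ is a compact perturbation of a coercive form, and its index and nullity are finite.

If $(u,v)\in\ker(D_\ell+\beta-W)$, then $u\in\mathcal Q_\ell$ by Lemma 3.1, $v=(1+\Phi+W)^{-1}Bu$, and $u$ lies in the null space of $q_{\ell,W}$. Conversely, for $u$ in this null space the same formula defines $v\in L^2$, and $(u,v)$ solves the equation weakly away from the nuclei. By essential self-adjointness it belongs to the kernel. So the nullity of $q_{\ell,W}$ equals $\dim\ker(D_\ell+\beta-W)$.

a) The forms $q_{\ell,sW}$ are norm continuous and strictly decreasing in $s$. Hence, for any $s$, they are non-degenerate at all sufficiently close $s'\ne s$. The index at $s'<s$ equals that at $s$, and the index at $s'>s$ exceeds it by the nullity at $s$.

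b) By the description of (10), the forms $q_{\ell+s,\lambda}[V_s^{-1}\,\cdot\,]$ are defined on $\mathcal Q_\ell$ and norm continuous in $s$. So $m(\cdot,\lambda')$ is locally constant wherever $\lambda'$ is not an eigenvalue. By a) with $W=1$, the difference $m(\ell,\lambda')-m(\ell,\lambda)$ counts the eigenvalues in $[\lambda,\lambda')$. The sum (16) defining the flow now telescopes. $\square$

**Proposition 3.3**

*Let $W$ be independent of $\ell$ and admissible for all small $\ell$. Then $\lim_{\ell\to0}\ell^2\,m(\ell,W)=a^2\,\mathcal C(\mu)$.*

*Proof.* After the unitary rescaling $x=\ell y$,
$$
\ell\,q_{\ell,W}[u]=\int\frac{|B_tu|^2}{\phi+\ell(1+W)}-\int\big(\phi-\ell(1-W)\big)|u|^2 .
$$
On $\Omega$, $\phi$ lies between positive constants. Hence $m(\ell,W)\ge n(t,\Lambda)$ for a small fixed $\Lambda>0$ and all small $\ell$.

For the upper bound, (8) gives $q_{\ell,W}\ge c\,q^{(K)}$, where
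$$
q^{(K)}[u]=\int\frac{|Bu|^2}{1+\Phi}+\int(1-K\Phi)|u|^2
$$
and $c,K>0$ are independent of $\ell$. Let $\varepsilon>0$, and let $\ell$ be small compared with $\varepsilon$. Choose a smooth partition $\sum\chi_k^2=1$ subordinate to the following sets:

1. the balls $|x-\ell R_j|<2\delta\ell$ and the shell $\ell U_0\cap\{|x|<2\varepsilon\}$;
2. the exterior region $|x|>\varepsilon$;
3. the set $\ell\Omega$.

By (8), we can arrange that $J=\sum|\nabla\chi_k|^2\le C\Phi^2$, with $C$ independent of $\varepsilon$ and $\ell$. The pointwise identity $\sum|B(\chi_ku)|^2=|Bu|^2+J|u|^2$ gives
$$
q^{(K)}[u]\ge\sum_kq^{(K+C)}[\chi_ku].
$$

On the sets of type 1, $\Phi$ is as large as we please if $\varepsilon$ and $\ell$ are small. By (9), we can fix $\varepsilon$ so that these terms are non-negative for small $\ell$.

In the exterior region, $\Phi+|\nabla\Phi|^2\le C_\varepsilon/|x|$ uniformly in small $\ell$. There the form is bounded below by that of a fixed operator $-c'\Delta+1-C'/|x|$ on $\mathbb R^3$, which has finitely many negative eigenvalues.

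On $\ell\Omega$ we rescale as above. For a large fixed $\Lambda'$, the form is non-negative under $n(t,\Lambda')$ orthogonality conditions.

Altogether,
$$
n(t,\Lambda)\le m(\ell,W)\le n(t,\Lambda')+O(1),
$$
and Proposition 2.2 applies with $t=|a|/\ell$. $\square$

The limit does not depend on $W$. We use this to show that comparatively few levels are in the gap at any one time, whatever the mass term.

**Lemma 3.4**

*Let $0<\gamma<1$. The number of eigenvalues of $D_\ell+\beta_\theta$ in $(-1,\gamma]$ is $o(\ell^{-2})$, uniformly in $\theta$.*

*Proof.* Let $(\lambda_0,d)$ be $(0,\gamma)$ or $(-\frac12,\frac12)$, and put $T=D_\ell+\beta_\theta-\lambda_0$. It suffices to bound the dimension of a subspace $\mathcal E$ on which $\|T\psi\|\le d\|\psi\|$.

a) For large $R$, independent of $\ell$ and $\theta$, all $\psi$ in the domain with support in $|x|\ge R$ satisfy
$$
\|T\psi\|^2\ge d^2\|\psi\|^2+\tfrac14\int\Phi|\psi|^2 .\tag{11}
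$$
For $\lambda_0=0$ this follows from $\|T\psi\|\ge(1-C/R)\|\psi\|$. For $\lambda_0=-\frac12$, the matrix $T_1=T-\alpha\cdot p-\beta_\theta$ has norm at most $\frac12-\Phi+|a||\nabla\Phi|\le\frac12(1-\Phi)$ in this region. Then (11) follows from $\|\psi\|^2\le2\|T\psi\|^2+2\|T_1\psi\|^2$.

Take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|x|\le R$ and $\chi_1=0$ for $|x|\ge2R$. For large $R$ we can have $\sum|\nabla\chi_k|^2\le\min\{1,\Phi/8\}$. For $\psi\in\mathcal E$, the localisation identity and (11) give
$$
0\ge\|T\chi_1\psi\|^2-2\|\chi_1\psi\|^2+\tfrac18\int\Phi|\chi_2\psi|^2 .
$$
Hence $\chi_1\mathcal E$ has the same dimension as $\mathcal E$, and its elements satisfy $\|(D_\ell+\beta)\psi\|\le4\|\psi\|$.

b) By (8), we can fix $\varepsilon>0$ so that $\Phi\ge20$ for $|x|<\varepsilon$ and small $\ell$. On $\varepsilon/2<|x|<2R$, the $H^1$ norm of $\psi\in\chi_1\mathcal E$ is at most $C_\varepsilon\|\psi\|$, uniformly in small $\ell$. By Rellich's theorem, a fixed finite number of linear conditions makes the $L^2$ norm of $\psi$ on this shell an arbitrarily small fraction of $\|\psi\|$. Cutting off once more, we obtain a space $\mathcal E'$ of dimension $\dim\mathcal E-O(1)$. Its elements are supported in $|x|<\varepsilon$ and satisfy $\|(D_\ell+\beta)\psi\|\le5\|\psi\|$.

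c) Let $W=10$ for $|x|<\varepsilon$ and $W=\frac12$ elsewhere. Then $sW$ is admissible for $|s|\le1$. By Lemma 3.1, the self-adjoint operator
$$
\hat D=W^{-1/2}(D_\ell+\beta)W^{-1/2}
$$
has discrete spectrum in $[-1,1]$. On $\mathcal E'$ we have $\|\hat D\psi\|\le\frac12\|\psi\|$, so $\dim\mathcal E'$ is at most the number of eigenvalues of $\hat D$ in $[-1,1)$. By Lemma 3.2 a), this number is $m(\ell,W)-m(\ell,-W)$, which is $o(\ell^{-2})$ by Proposition 3.3. $\square$

*Proof of Theorem 1.1.* By Lemma 3.2 b) and Proposition 3.3, the flow of $D_s+\beta$ through $\lambda$ is $a^2\mathcal C(\mu)\ell^{-2}+o(\ell^{-2})$. This gives the limit for $a<0$.

For $a>0$, consider $D_s+\beta_\theta$ on the rectangle $\ell\le s\le1$, $0\le\theta\le\pi$. The flow around its boundary is zero, and the side $s=1$ contributes a constant. Divide the side $s=\ell$ into a fixed number of pieces of length at most $\varepsilon=(1-|\lambda|)/3$. Since $\|\partial_\theta\beta_\theta\|=1$, eigenvalues move by at most $\varepsilon$ along each piece. The modulus of the flow along a piece is therefore bounded by the number of eigenvalues in $[\lambda-\varepsilon,\lambda+\varepsilon]$ at its initial point. This is $o(\ell^{-2})$ by Lemma 3.4. So the flows of $D_s-\beta$ and $D_s+\beta$ differ by $o(\ell^{-2})$.

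The second assertion is contained in Lemma 3.4. It also gives the local uniformity, because for $\lambda<\lambda'$ the number $N(\ell,\lambda')-N(\ell,\lambda)$ is the difference between the numbers of eigenvalues of $H_\ell$ and $H_1$ in $[\lambda,\lambda')$. $\square$

*Proof of Theorem 1.2.* By Proposition 2.3 and Theorem 1.1, $\mathcal C(\mu)>0$ and $N(\ell,\lambda)\to\infty$. On the other hand, $N(\cdot,\lambda)$ is constant on every interval on which $\lambda$ is not an eigenvalue. $\square$

*Remark.* For every $a\ne0$ and $\varepsilon>0$, there is a smooth density $\rho\ge0$ with $\int\rho=\varepsilon$ for which the spectrum of (1) contains $[-1,1]$. (With smooth coefficients, (1) is essentially self-adjoint on $C_0^\infty(\mathbb R^3)^4$; see [Th], Theorem 4.3.)

To see this, let $(\lambda_k)_{k\ge1}$ be dense in $(-1,1)$. Theorem 1.2 with $M=0$ provides a density $\rho_k\in C_0^\infty$ of charge $2^{-k}\varepsilon$ whose Hamiltonian $H^{(k)}$ has the eigenvalue $\lambda_k$. Choose a normalised $\psi_k\in C_0^\infty$ with $\|(H^{(k)}-\lambda_k)\psi_k\|<1/k$. Translate the pairs $(\rho_k,\psi_k)$ so that the supports of the $j$-th and $k$-th pairs are at distance at least $j+k$, and put $\rho=\sum\rho_k$. The potential and field of the other summands are $O(1/k)$ on $\operatorname{supp}\psi_k$, so $\|(H-\lambda_k)\psi_k\|\to0$.

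Theorem 1.1 says that eigenvalues pass through the gap at a mean rate of order $\ell^{-3}$ per unit of $\ell$. The next proposition shows that each of them moves at a speed of smaller order, so that many must be in transit together. If $\rho=0$, the coefficients of (10) are analytic in $s$. The eigenvalues in the gap then form analytic branches, whose derivatives are given by first-order perturbation theory ([K], Chapter VII, §3).

**Proposition 3.5 (The speed of the eigenvalues)**

*Under the hypotheses of Theorem 1.3, the eigenvalue branches of $H_\ell$ in $(-1,1)$ satisfy $\lambda'(\ell)=o(\ell^{-3})$, uniformly over all branches.*

*Proof.* Let $\dot D$ be the derivative of (10) at $s=0$, and $h=\ell/|a|$. In the variable $y=x/\ell$, with $p=-i\nabla_y$, differentiation gives $\ell^3\dot D/|a|=\mathcal M+O(h)$ in operator norm, where
$$
\mathcal M=-\sum_{j,k}(\partial_jX_k)\,\alpha_j\,hp_k-i\beta\alpha\cdot\Gamma,\qquad
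\Gamma=\phi''(X-y)-2\nabla\phi .
$$
The field $\Gamma$ is bounded, since its singular terms cancel by homogeneity. The operator $\mathcal M$ is block off-diagonal.

Take any sequence $\ell\to0$ and normalised eigenfunctions $\psi=(u,v)$ of $D_\ell\pm\beta$ with eigenvalues $\lambda\in(-1,1)$. It suffices to show that $\langle\psi,\mathcal M\psi\rangle\to0$ along a subsequence. With $P=hB_t$, the eigenvalue equation reads
$$
Pu=h\big(\phi+\ell(\lambda\pm1)\big)v,\qquad P^\dagger v=h\big(\phi+\ell(\lambda\mp1)\big)u .\tag{12}
$$

a) Near a nucleus, $\mathcal M$ is a bounded off-diagonal matrix. Apply the first inequality in (3), with $\Psi=t\phi$, to $u$ multiplied by a fixed cut-off; this is permitted by graph approximation. In view of (12), it shows that $u=O(\sqrt h)$ in $L^2$ there. So these neighbourhoods contribute $o(1)$. Where $X(y)=y$ and $\phi$ is bounded, (12) gives $|\mathcal M\psi|\le(|\nabla\phi|+Ch)|\psi|$. So small neighbourhoods of infinity and of the critical points contribute arbitrarily little.

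Let $\mathcal G$ be the complement of the nuclei and the critical points. It remains to prove
$$
\langle\psi,\chi\mathcal M\psi\rangle\to0\qquad(\chi\in C_0^\infty(\mathcal G)).\tag{13}
$$

b) Fix components $u_i$ and $v_j$. Along a subsequence there is a complex Radon measure $\mathfrak m$ on $\mathcal G\times\mathbb R^3$ with
$$
\langle v_j,\operatorname{Op}_h(f)u_i\rangle\to\int f\,d\mathfrak m\qquad(f\in C_0^\infty(\mathcal G\times\mathbb R^3)).
$$
Here $\operatorname{Op}_h$ is the semiclassical quantisation, with spatial cut-offs equal to $1$ near the support of $f$, and $\|\operatorname{Op}_h(f)\|\le C\sup|f|+o(1)$ ([Z], Theorems 5.1 and 5.2, and polarisation). By (12) and ellipticity, all $(hp)^\gamma\psi$ are bounded in $L^2_{\rm loc}(\mathcal G)$. Hence (13) follows if each such $\mathfrak m$ vanishes.

The scalar operator $P^2$ has principal symbol $A=A_1+2iA_2$, where
$$
A_1=|\xi|^2-|\nabla\phi|^2,\qquad A_2=\xi\cdot\nabla\phi .
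$$
By (12), $P^2u_i$ and $(P^\dagger)^2v_j$ are $O(h)$ in $L^2_{\rm loc}(\mathcal G)$. It follows that $A=0$ on $\operatorname{supp}\mathfrak m$. Passing to the limit in $h^{-1}\langle v_j,[P^2,\operatorname{Op}_h(f)]u_i\rangle$ also gives
$$
\Big|\int\{A,f\}\,d\mathfrak m\Big|\le C\sup|f|\tag{14}
$$
for $f$ supported in a fixed compact set.

Let $g$ be a real smooth function vanishing on $\operatorname{supp}\mathfrak m$. Insert $f=\varepsilon f_0\sin(g/\varepsilon)$ in (14), with arbitrary $f_0\in C_0^\infty$. On $\operatorname{supp}\mathfrak m$ we have $\{A,f\}=f_0\{A,g\}$. Letting $\varepsilon\to0$ shows that $\{A,g\}$ vanishes there, and so does its imaginary part $2\{A_2,g\}$. By induction, starting from $g=A_1$, all derivatives of $A_1$ along the Hamiltonian flow of $A_2$,
$$
\dot y=\nabla\phi(y),\qquad\dot\xi=-\phi''(y)\,\xi,\tag{15}
$$
vanish on $\operatorname{supp}\mathfrak m$.

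c) Suppose $\mathfrak m\ne0$, and consider a solution of (15) starting in its support. By analyticity, $A_1=A_2=0$ along the whole solution. Hence
$$
0=\dot A_1=-2|\nabla\phi|^2\,b(y,\xi/|\xi|).
$$
So $y(s)$ never enters a Coulomb zone, and the solution exists for all $s\ge0$. There are only finitely many critical points, so the gradient trajectory $y(s)$ converges to one of them, $y_*$.

The vector $w=\nabla\phi(y(s))$ satisfies $\dot w=\phi''w$, and $|w|=|\xi|\neq0$. By Lemma 4.1, the common limit of $s^{-1}\log|w|$ and $s^{-1}\log|\xi|$ is an eigenvalue of both $\phi''(y_*)$ and $-\phi''(y_*)$. A trace-free symmetric $3\times3$ matrix with this property is singular. This contradicts the hypothesis, so $\mathfrak m=0$. $\square$

*Proof of Theorem 1.3.* Integrating the flow over $\lambda\in I$, we have
$$
\int_I\big(N(\ell,\lambda)-N(2\ell,\lambda)\big)\,d\lambda\le\int_\ell^{2\ell}\sum_{\lambda_k(s)\in I}|\lambda_k'(s)|\,ds .
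$$
By Theorem 1.1, the left-hand side is $(\frac34a^2\mathcal C(\mu)|I|+o(1))\,\ell^{-2}$, and $\mathcal C(\mu)>0$ by Theorem 1.2. By Proposition 3.5, the right-hand side is at most
$$
o(\ell^{-3})\int_\ell^{2\ell}\#\{k:\lambda_k(s)\in I\}\,ds .
$$
Comparing the two proves the theorem. $\square$

## 4 Appendix

We recall the definition of the spectral flow (cf. [BLP]). Consider a family of self-adjoint operators with discrete spectrum in $(-1,1)$ which is locally unitarily equivalent to a norm resolvent continuous family. The number of eigenvalues between two resolvent points in $(-1,1)$ is then locally constant.

Given a path $T_s$ in this family, subdivide it at consecutive parameters $s_0,\dots,s_l$, so finely that on the $k$-th piece some $\lambda_k\in(\lambda,1)$ is never an eigenvalue. The downward flow through $\lambda$ is
$$
\sum_{k=1}^l\Big(\operatorname{rank}1_{[\lambda,\lambda_k)}(T_{s_{k-1}})-\operatorname{rank}1_{[\lambda,\lambda_k)}(T_{s_k})\Big).\tag{16}
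$$
By the local constancy, it is independent of the choices made and additive along paths. It vanishes around the boundary of a parameter rectangle, as one sees by subdividing into rectangles on each of which a single $\lambda_k$ can be used.

In Proposition 3.5 we used the following theorem of Perron (see [Ha], Chapter X, §11).

**Lemma 4.1**

*Let $A$ be a continuous matrix function with $A(s)\to A_*$ as $s\to\infty$. For every non-trivial solution of $\dot w=A(s)w$, the limit of $s^{-1}\log|w(s)|$ exists and is the real part of an eigenvalue of $A_*$.*

It remains to prove the Carleman inequality.

*Proof of Lemma 2.1.* All constants $C$ below are absolute. Put $Y=\Psi\nabla\Psi/|\nabla\Psi|^2$. For $\Psi=c/r$ this is $-x$, so for small $\eta$ condition (2) implies
$$
|\partial^\gamma(Y+x)|\le C\eta\,r^{1-|\gamma|}\qquad(|\gamma|\le2).\tag{17}
$$
Consider
$$
T=i(\sigma\cdot Y)B=T_0-\Psi,\qquad T_0=(\sigma\cdot Y)(\sigma\cdot\nabla)=Y\cdot\nabla+i\sigma\cdot(Y\times\nabla).
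$$
Split $T_0=T_++T_-$ into its symmetric and skew-symmetric parts. The principal part of $T_-$ is the scalar operator $Y\cdot\nabla$, and $Y\cdot\nabla\Psi=\Psi$. Hence
$$
\|Tu\|^2=\|(T_+-\Psi)u\|^2+\|T_-u\|^2+\|\Psi^{1/2}u\|^2+\langle u,[T_+,T_-]u\rangle .\tag{18}
$$

The commutator $[T_+,T_-]$ is of first order. Its first-order coefficients are of the form $Y\,\partial Y$, and its zero-order coefficients of the form $Y\,\partial^2Y+\partial Y\,\partial Y$. It vanishes for $Y=-x$, since then $T_+=\sigma\cdot(x\times p)+\frac32$ commutes with the dilation generator $T_-=-x\cdot\nabla-\frac32$. By (17), therefore,
$$
|[T_+,T_-]u|\le C\eta\,(r|\nabla u|+|u|).
$$

Apply the identity $\|\nabla f\|=\|\sigma\cdot\nabla f\|$ to $f=r\Psi^{-1/2}u$. We have $|\nabla(r\Psi^{-1/2})|\le C\Psi^{-1/2}$ and $r|\sigma\cdot\nabla u|\le2|T_0u|\le2|Tu|+2\Psi|u|$. Together with $\Psi\ge1$, this gives
$$
\|r\Psi^{-1/2}\nabla u\|\le C\big(\|Tu\|+\|\Psi^{1/2}u\|\big).
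$$
Thus (18) implies
$$
\|Tu\|^2\ge\|\Psi^{1/2}u\|^2-C\eta\,\big(\|Tu\|+\|\Psi^{1/2}u\|\big)\,\|\Psi^{1/2}u\| .
$$
Since $|Tu|=|Y||Bu|\le(1+C\eta)\,r|Bu|$, the first inequality in (3) follows for small $\eta$. To obtain the second, apply the first to $r^{-1/2}u$ and use
$$
r^2|B(r^{-1/2}u)|^2\le2r|Bu|^2+\frac{|u|^2}{2r}.\qquad\square
$$
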